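# A short proof of the Aluffi–Mihalcea recursion for CSM classes of Schubert cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aluffi and Mihalcea proved that the operators $\partial_k-s_k$ permute the Chern–Schwartz–MacPherson (CSM) classes of the Schubert cells in $G/B$. We deduce this, and its torus-equivariant version, from the defining properties of these classes, an Euler characteristic count on a projective line, and one fibre square. The proof uses no resolution of singularities, boundary divisor, logarithmic tangent bundle or Riemann–Roch theorem. It does not use the length function on the Weyl group.

## 1. The theorem

Let $G$ be a connected complex semisimple group, with maximal torus and Borel subgroup $T\subset B$ and Weyl group $W$. Put $X=G/B$. Write $\mathbf 1_w$ for the characteristic function of the Schubert cell $X(w)^\circ=BwB/B$.

We treat the ordinary and equivariant theories together. For a smooth projective variety $Z$, let $H(Z)$ be either $H^*(Z;\mathbb Z)$ or $H_T^*(Z;\mathbb Z)$, identified with homology by Poincaré duality. In the second case, all varieties, maps and Chern classes are $T$-equivariant, and all constructible functions are $T$-invariant.

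**The classes.** Constructible functions push forward functorially under proper maps, by the rule $(f_*\mathbf 1_V)(x)=\chi(V\cap f^{-1}(x))$. MacPherson [M], and equivariantly Ohmoto [O, Theorem 1.1], constructed an additive map $c_*$ from constructible functions to homology. It commutes with proper push-forward and satisfies $c_*(\mathbf 1_Z)=c(TZ)$ for smooth projective $Z$. Thus

$$
c_*(f_*\mathbf 1_Z)=f_*\,c(TZ)\qquad\text{for } f:Z\to X \text{ with } Z \text{ smooth and projective.}\tag{1}
$$

By definition, $c_{\rm SM}(X(w)^\circ)=c_*(\mathbf 1_w)$. The existence of $c_*$ is needed to state the theorem, and we use nothing about it except additivity and (1).

**The operators.** For a simple reflection $s_k$, let $P_k\supset B$ be the corresponding minimal parabolic subgroup. The projection $p=p_k:X\to G/P_k$ is a $\mathbb P^1$-bundle, with relative tangent line bundle $T_p$. Put

$$
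\partial_k=p^*p_*,\qquad \mathcal T_k=\partial_k-s_k,
$$

where $s_k$ acts on $H(X)$ by the right Weyl group action. The classical divided difference formula [BGG] says that $s_k=1-c_1(T_p)\,\partial_k$; the appendix recalls its proof. Equivalently,

$$
\mathcal T_k+1=c(T_p)\,p^*p_* .\tag{2}
$$

**Theorem** (Aluffi–Mihalcea [AM, Theorem 1.1 and §6]). *For every $w\in W$ and every simple reflection $s_k$,*

$$
\mathcal T_k\big(c_{\rm SM}(X(w)^\circ)\big)=c_{\rm SM}(X(ws_k)^\circ),
$$

*both in ordinary and in $T$-equivariant homology.*

## 2. Earlier proofs, and what is new

**Proofs by log resolution.** The proof in [AM] resolves a Schubert variety by a Bott–Samelson variety and identifies the preimage of its boundary as a normal crossing divisor. It then applies the logarithmic formula for CSM classes and computes the push-forward using tautological classes and a Leibniz rule. This settles the case $ws_k>w$. The other case uses a separate proof that $\mathcal T_k^2=1$.

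Aluffi, Mihalcea, Schürmann and Su prove a motivic version by following the class of the boundary divisor up the same resolution [AMSS2, §5]. The CSM recursion is its leading term [AMSS3]. The twisted and affine extensions [KW, SXZ] also use this resolution. The recursion for left operators in [MNS] is deduced from the theorem above.

**The deduction from Verdier–Riemann–Roch.** The shortest route I know quotes Yokura's theorem [Y, Theorem 2.2]: for a smooth map $p$ and any constructible function $\psi$,

$$
c_*(\psi\circ p)=c(T_p)\,p^*c_*(\psi).
$$

Taking $\psi=p_*\mathbf 1_w$ and using Lemma 1 below gives the recursion. I regard this deduction as known and take it as the benchmark.

The work in that deduction lies in the citation, since for this $\psi$ the quoted formula is equivalent to the recursion. Yokura's proof has two parts (see the account in [Sch, Introduction]). Resolution of singularities reduces the formula to push-forwards from smooth varieties, and a base change computation handles those.

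**What is new.** The contribution here is the proof, and specifically the removal of the resolution step from both routes. The group spanned by the functions $f_*\mathbf 1_Z$ in (1) is stable under integration along the fibres of each $p_k$. This integration, minus the identity, permutes the functions $\mathbf 1_w$ transitively as $k$ varies. So the group contains every cell because it contains a point. We never need to know that a map is birational, or what its image or boundary is.

Compared with the benchmark, only Lemma 1 and the smooth computation remain, and both are proved in full below. Lemma 1, which the benchmark needs anyway, also does the job of Hironaka's theorem. The same lines cover $ws_k>w$ and $ws_k<w$, in both the ordinary and the equivariant theory.

**Credit.** The individual ingredients are classical. Lemma 1 is the Iwahori–Hecke multiplication rule at $q=1$. The fibre square is the inductive step of the Bott–Samelson construction, as in [AM]. Lemma 2(b) is the smooth computation found in [Y] and, in K-theory, in [AMSS2]. Generating the Hecke algebra by push-forwards from such towers is a familiar device in Kazhdan–Lusztig theory [Sp].

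## 3. The proof

Fix $k$ and write $p=p_k$. Let $L_x=p^{-1}(p(x))\cong\mathbb P^1$ be the fibre through $x\in X$. For a constructible function $\varphi$ on $X$, put

$$
D_k\varphi=(p_*\varphi)\circ p .
$$

Thus $D_k$ is additive, and $(D_k\mathbf 1_V)(x)=\chi(V\cap L_x)$.

**Lemma 1.** *For all $w\in W$, we have $D_k\mathbf 1_w=\mathbf 1_w+\mathbf 1_{ws_k}$.*

*Proof.* Both sides are $B$-invariant. By the Bruhat decomposition, it suffices to compare them at the points $vB$ with $v\in W$. The line $L_{vB}=vP_k/B$ consists of three $T$-orbits: the point $vB$, the point $vs_kB$, and a copy of $\mathbb C^*$. The cell $X(w)^\circ$ is $T$-stable, so it meets the line in a union of these orbits. Since $\chi(\mathbb C^*)=0$,

$$
(D_k\mathbf 1_w)(vB)=\mathbf 1_w(vB)+\mathbf 1_w(vs_kB)=\delta_{v,w}+\delta_{v,ws_k}.\qquad\square
$$

Now let $f:Z\to X$ be a morphism with $Z$ smooth and projective. Form the fibre square

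$$
\begin{array}{ccc}
Z' & \xrightarrow{\quad g\quad} & X\\
{\scriptstyle\pi}\big\downarrow & & \big\downarrow{\scriptstyle p}\\
Z & \xrightarrow{\ \ p\circ f\ \ } & G/P_k
\end{array}
\qquad\qquad Z'=\{(z,x)\in Z\times X: f(z)\in L_x\}.
$$

The map $\pi$ is a $\mathbb P^1$-bundle with relative tangent bundle $g^*T_p$, so $Z'$ is smooth and projective. If $f$ is $T$-equivariant, so is the square, with $T$ acting diagonally on $Z'$.

**Lemma 2.** *In this situation:*

*(a)* $\ g_*\mathbf 1_{Z'}=D_k(f_*\mathbf 1_Z)$;

*(b)* $\ g_*c(TZ')=(\mathcal T_k+1)\,f_*c(TZ)$.

*Proof.* (a) The fibre of $g$ over $x$ is isomorphic to the fibre of $p\circ f$ over $p(x)$. Its Euler characteristic is therefore $(p_*f_*\mathbf 1_Z)(p(x))$.

(b) Apply in turn the Whitney formula, the projection formula, and base change:

$$
g_*c(TZ')=g_*\big(g^*c(T_p)\cdot\pi^*c(TZ)\big)=c(T_p)\,g_*\pi^*c(TZ)=c(T_p)\,p^*p_*f_*c(TZ).
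$$

Now use (2). $\square$

Base change here is the standard identity $g_*\pi^*=p^*(p\circ f)_*$ for proper push-forward and flat pull-back in a fibre square [F, Proposition 1.7]. Its equivariant form is the same identity on the approximations to the Borel construction [EG].

**Proof of the theorem.** Call $(Z,f)$ a *tower* if it is obtained from the inclusion of the point $eB$ in $X$ by finitely many steps $(Z,f)\mapsto(Z',g)$, with any choice of $k$ at each step. Let $M$ be the group generated by the functions $f_*\mathbf 1_Z$ of all towers.

By Lemma 2(a), $M$ is stable under every $D_k$. It contains $\mathbf 1_e$, and Lemma 1 gives $\mathbf 1_{ws_k}=(D_k-1)\mathbf 1_w$. Since the $s_k$ generate $W$, the group $M$ contains every $\mathbf 1_w$.

For a generator $\varphi=f_*\mathbf 1_Z$ of $M$, Lemma 2 and (1) give

$$
c_*(D_k\varphi)=c_*(g_*\mathbf 1_{Z'})=g_*c(TZ')=(\mathcal T_k+1)f_*c(TZ)=(\mathcal T_k+1)\,c_*(\varphi).
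$$

By additivity, $c_*\big((D_k-1)\varphi\big)=\mathcal T_k\,c_*(\varphi)$ for all $\varphi\in M$. Taking $\varphi=\mathbf 1_w$ gives $c_*(\mathbf 1_{ws_k})=\mathcal T_k\,c_*(\mathbf 1_w)$. $\blacksquare$

## 4. Two complements

Neither statement in this section is needed for the theorem.

### The input cannot be weakened

The only property of $c_*$ used above, besides additivity, is (1) for towers. That property is equivalent to the recursion together with its initial value.

**Proposition.** *The group $M$ equals $\bigoplus_{w}\mathbb Z\mathbf 1_w$. For an additive map $\gamma:M\to H(X)$, the following are equivalent:*

*(i) $\gamma(f_*\mathbf 1_Z)=f_*c(TZ)$ for every tower $(Z,f)$;*

*(ii) $\gamma(\mathbf 1_e)=[eB]$, and $\gamma(\mathbf 1_{ws_k})=\mathcal T_k\gamma(\mathbf 1_w)$ for all $w$ and $k$.*

*Proof.* We saw that $M$ contains every $\mathbf 1_w$. The reverse inclusion follows from Lemmas 1 and 2(a), by induction on the height of a tower.

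The proof of the theorem, with $\gamma$ in place of $c_*$, shows that (i) implies (ii). Conversely, (ii) and Lemma 1 give $\gamma D_k=(\mathcal T_k+1)\gamma$ on $M$. By Lemma 2, the equality in (i) then passes from $(Z,f)$ to $(Z',g)$. It holds for the point by assumption. $\square$

### Motivic Chern classes

The same argument removes the log resolution from the proof of [AMSS2, Theorem 1.1]. The motivic Chern class is an additive map $MC_y:K_0^T(\mathrm{var}/X)\to K_T(X)[y]$. It satisfies $MC_y[f:Z\to X]=f_*\lambda_y(T^*Z)$ for smooth projective $Z$, where $\lambda_y(E)=\sum_i y^i[\Lambda^iE]$.

Define $D_k[V\to X]=[V\times_{G/P_k}X\to X]$, using the second projection. This respects the scissor relations, and Lemma 2(a) becomes the definition. The proof of Lemma 2(b) applies in K-theory and gives

$$
g_*\lambda_y(T^*Z')=\lambda_y(T_p^*)\,p^*p_*f_*\lambda_y(T^*Z).
$$

If $ws_k>w$, then $p$ maps $X(w)^\circ$ isomorphically onto $BwP_k/P_k$, whose preimage is $X(w)^\circ\sqcup X(ws_k)^\circ$. So Lemma 1 holds for such pairs. Induction along a reduced word puts every cell in the span of the towers, and we conclude as before:

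$$
MC_y(X(ws_k)^\circ)=\big(\lambda_y(T_p^*)\,p^*p_*-1\big)\,MC_y(X(w)^\circ)\qquad\text{for } ws_k>w.
$$

## Appendix: the classical formula for $s_k$

We recall why $s_k=1-a\,\partial_k$, where $a=c_1(T_p)$. This fixes the signs and covers the equivariant case.

Write $X=K/S$, where $K\subset G$ is a maximal compact subgroup and $S=K\cap T$ is a maximal torus of $K$. By definition, $s_k$ acts by pull-back under the map $r(uS)=unS$, where $n\in K\cap P_k$ represents $s_k$. This map commutes with the left action of $S$, and $p\circ r=p$. The bundle $T_p$ is associated with the character $-\alpha_k$, where $\alpha_k$ is the simple root. Since $s_k\alpha_k=-\alpha_k$, we have $r^*a=-a$.

Also $\partial_k1=0$ and $\partial_ka=2$, because $T_p$ has degree $2$ on each fibre. Hence both $s_k$ and $1-a\,\partial_k$ are $H(G/P_k)$-linear, fix $1$, and send $a$ to $-a$. By Leray–Hirsch, $1$ and $a$ form a basis of $H(X)\otimes\mathbb Q$ over $H(G/P_k)\otimes\mathbb Q$. Since $H(X)$ is torsion-free, the two operators are equal.
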